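\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bY}{\mathbf Y}
\newcommand{\by}{\mathbf y}
\newcommand{\hY}{\widehat{\mathbf Y}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbU}{\mathbb U}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
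\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Local asymptotic normality and efficient estimation for a partially observed degenerate diffusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
A nonlinear ergodic degenerate diffusion is sampled at high frequency through its smoothest coordinates only. The noise may reach these coordinates after any number of integrations, and the system may contain further hidden coordinates that no continuous record would reveal. We prove local asymptotic normality under $h\to0$ and $nh\to\infty$ alone. If the horizon grows at least like a power of $n$, the exact maximum likelihood and Bayesian estimators are efficient and all their moments converge. An explicit quasi-likelihood attaining the bound is also given.

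\section{Introduction}

This paper concerns inference for the system
\begin{equation}\label{sde}
\left\{\begin{array}{ccl}
dY^i_t&=&Y^{i+1}_t\,dt\qquad(0\le i<k),\\[2mm]
d\begin{pmatrix}Y^k_t\\ \xi_t\end{pmatrix}&=&A(Z_t,\theta)\,dt+B(Z_t,\theta)\,dw_t,
\end{array}\right.
\end{equation}
where $k,m\ge0$, $Y^i_t\in\R^d$, $\xi_t\in\R^m$, $\bY=(Y^0,\dots,Y^k)$, $Z=(\bY,\xi)$, and $w=(w^1,w^2)$ is a Wiener process in $\R^d\times\R^m$. The parameter is $\theta=(\theta_1,\theta_2)$, and the first $d$ rows of $B$ have the form $(\sigma(\by,\theta_1),0)$. Only $Y=Y^0$ is recorded, so the data are
\[
(Y_{t_j})_{j=0,\dots,n},\qquad t_j=jh,\qquad h=h_n\to0,\qquad T=nh\to\infty .
\]
Two kinds of coordinates are missing. The derivatives $Y^1,\dots,Y^k$ could be read from a continuous record of $Y$, whereas $\xi$ could not. Examples are a Langevin particle seen through its position, a FitzHugh--Nagumo neuron seen through its voltage, and a generalized Langevin equation with unobserved memory variables. For $k=0$, (\ref{sde}) is the model of nonlinear filtering, with feedback and correlated noises.

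When all coordinates are observed, quasi-likelihood estimation of degenerate diffusions is well developed; see Ditlevsen and Samson \cite{DS}, Gloter and Yoshida \cite{GY21,GY24}, Iguchi et al.\ \cite{IBG} and Iguchi and Beskos \cite{IB}. In particular, \cite{GY24} obtains convergence of moments for maximum likelihood type and Bayes type estimators under $nh^2\to0$. In applications, however, the rough coordinates are rarely available. Likelihood-based algorithms for that situation are proposed in Pokern et al.\ \cite{PSW} and in \cite{DS,IBG,IBP}, but the limit theorems in these works require complete observations.

The known results for partial observations fall into three groups.
\begin{itemize}
\item For $k=1$, $m=0$ and $nh^2\to0$, Gloter \cite{G06}, Samson and Thieullen \cite{ST} and Pilipovic et al.\ \cite{PSD} prove asymptotic normality of corrected contrast estimators. The correction inflates the variance for $\theta_1$.
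\item Gloter and Gobet \cite{GG} and Fukasawa and Ogihara \cite{FO} prove local asymptotic mixed normality for the diffusion parameter. They treat one integration on a fixed time interval, where the drift cannot be estimated.
\item With a hidden component and $k=0$, there are results for linear systems (Kutoyants \cite{K}, Kurisaki \cite{Ku}, Gaudlitz and G\"okalp \cite{GaG}) and for finite-state signals (Chigansky \cite{C}). They use a finite-dimensional filter.
\end{itemize}
The theory of hidden Markov models with a fixed kernel, as in Bickel et al.\ \cite{BRR}, does not cover the limit $h\to0$, in which the kernel degenerates and two rates appear.

Our purpose is to determine the efficiency bound for (\ref{sde}) and to attain it. To our knowledge, joint local asymptotic normality (LAN) was open even for $k=d=1$ and $m=0$. The data are not Markovian, the filter is in general infinite-dimensional, and $h$ may tend to zero so slowly that no expansion of finite order approximates the likelihood. We therefore work with the exact score. We show that it is close in $L^2$ to an additive functional of the data, uniformly over local alternatives, and then integrate this approximation.

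Several tools are borrowed. The representation of scores by Malliavin calculus is due to Gobet \cite{Go1,Go2}. Revealing the state at the ends of long blocks is a device of Gloter and Jacod \cite{GJ} and of \cite{GG}, in the spirit of Le Cam and Yang \cite{LY}. The damped control in Lemma \ref{adapted} follows an idea of Hairer and Mattingly \cite{HM}. Lemma \ref{forget} is a form, uniform in the parameter, of the conditional ergodicity studied by van Handel \cite{vH} and Tong and van Handel \cite{TvH}; we prove it directly, using a coupling of the type in Wang \cite{W}. The passage from likelihood ratios to estimators follows Ibragimov and Khasminskii \cite{IK}; see also Yoshida \cite{Y}.

Section \ref{s:over} summarizes the results and Section \ref{s:set} lists the assumptions. The theorems are stated in Sections \ref{s:lan}--\ref{s:q} and illustrated in Section \ref{s:ex}. Sections \ref{s:score}--\ref{s:pq} contain the proofs. Two elementary estimates used throughout are deferred to Section \ref{s:basic}.

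\section{Estimators and their asymptotic properties}\label{s:over}

Let $\theta_i\in\R^{\sfp_i}$, $\sfp=\sfp_1+\sfp_2$, and
\[
a_n=\diag\big(n^{-1/2}I_{\sfp_1},\,T^{-1/2}I_{\sfp_2}\big).
\]
The experiment is LAN with rate $a_n$ and information $\Gamma=\diag(\Gamma_{11},\Gamma_{22})$ (Theorem \ref{lan}). For every $k$, the block $\Gamma_{11}$ is the classical information for the volatility of a directly sampled $Y^k$. The block $\Gamma_{22}$ is the information per unit time in a continuous record of $Y$.

We consider the exact maximum likelihood estimator $\wh\theta^M$ and the exact Bayesian estimator $\wh\theta^B$. Theorem \ref{mle} gives
\[
E\big[f\big(a_n^{-1}(\wh\theta^{\sf A}-\theta^*)\big)\big]\to E[f({\sf Z})],\qquad {\sf Z}\sim N_{\sfp}(0,\Gamma^{-1}),\quad {\sf A}\in\{M,B\},
\]
for all continuous $f$ of polynomial growth. No condition of the form $nh^p\to0$ is imposed.

When $nh^2\to0$, a quasi-likelihood built from finite differences gives an efficient estimator of $\theta_1$ in every model, and of the whole of $\theta$ if $m=0$ (Theorem \ref{qmle}).

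\section{Setting and assumptions}\label{s:set}

Let $\Theta=\Theta_1\times\Theta_2$ be bounded, open and convex, and let $\theta^*\in\Theta$ be the true value. The model is defined on a bounded open convex set $\Theta'\supset\ol\Theta$. As in \cite{GY24}, $\star$ is transposition, $\partial_i=\partial_{\theta_i}$, and brackets denote contraction. Thus $q[v^{\otimes2}]=v^\star qv$ and $q[V]=\Tr(qV)$ for symmetric matrices. Put $V=\sigma\sigma^\star$, and let $B^\xi$ be the last $m$ rows of $B$. The law of the solution started at $z$ is $P^z_\theta$, and its transition kernel is $P^\theta_t$.

\begin{description}
\item[{[A1]}] $A$ and $B$ are smooth in $(z,\theta)$. The function $A$ and each of its derivatives have polynomial growth in $z$, uniformly on $\Theta'$. The functions $B$, $B^{-1}$ and each derivative of $B$ are bounded.
\item[{[A2]}] The solution does not explode. There are probability measures $\nu_\theta$ such that, for all $p>1$, $\theta\in\Theta'$, $t\ge0$ and $z$,
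\[
E^z_\theta|Z_t|^p\le C_p(1+|z|)^{C_p},\qquad
\|P^\theta_t(z,\cdot)-\nu_\theta\|_{\rm TV}\le C(1+|z|)^Ce^{-t/C}.
\]
\end{description}

The data come from the stationary solution, indexed by $\R$, whose law is denoted by $P_\theta$. By [A2], the moments of $\nu_\theta$ are bounded and $Z$ is exponentially mixing, uniformly in $\theta$. Moreover, $\theta\mapsto\nu_\theta$ is weakly continuous, being the uniform limit of $\theta\mapsto P_t^\theta(0,\cdot)$. Hence the finite-dimensional laws of $P_\theta$ are weakly continuous as well. We write $\nu=\nu_{\theta^*}$.

The one structural restriction is that $V$ does not depend on $\xi$. Without it, the quadratic variation of $Y^k$ carries information on $\xi$, as in stochastic volatility models, and other rates occur. That case is not treated here. The coefficients $A$ and $B^\xi$ may depend on all variables and all parameters.

For estimation, but not for LAN, we need identifiability. The matrix $\Gamma_{22}$ is defined in Theorem \ref{lan}.
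\begin{description}
\item[{[A3]}] {\bf(i)} For some $\chi>0$ and all $\theta_1\in\ol\Theta_1$, $\theta'\in\ol\Theta$,
\[
\int|V(\by,\theta_1)-V(\by,\theta_1^*)|^2\,\nu_{\theta'}(dz)\ge\chi|\theta_1-\theta_1^*|^2 .
\]
{\bf(ii)} $\Gamma_{22}$ is positive definite. For $\theta_2\in\ol\Theta_2\setminus\{\theta_2^*\}$, the laws of the process $Y$ under $P_{(\theta_1^*,\theta_2)}$ and $P_{\theta^*}$ differ.
\end{description}

Let $\cF_t=\sigma(Z_s;s\le t)$ and $\cY_t=\sigma(Y_s;0\le s\le t)$. For $t>0$, $\cY_t$ is also generated by $\bY_{[0,t]}$. Since $B$ is invertible, the increments of $w$ on an interval are functions of $\theta$ and of $Z$ on that interval.

We write $R=\cO(r)$ if, for every $p>1$, the $L^p(P^z_\theta)$-norm of $R$ is at most $C_p(1+|z|)^{C_p}r$, uniformly in $\theta$. Under $P_\theta$ the notation means $\|R\|_p\le C_pr$.

\section{Local asymptotic normality}\label{s:lan}

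The {\it score} of a finite-dimensional statistic $O$ is the $\sigma(O)$-measurable vector $\dot\ell(\theta)$ such that
\[
\partial_\theta E_\theta[\varphi(O)]=E_\theta[\varphi(O)\dot\ell(\theta)]
\]
for all bounded continuous $\varphi$. Denote the score of the data by $\dot\ell_n(\theta)$, and set $\Delta_n(\theta)=a_n\dot\ell_n(\theta)$ and $\Delta_n=\Delta_n(\theta^*)$. The $\theta_2$-score of the continuous record $Y_{[0,T]}$ is defined in the same way with cylinder functions $\varphi$. Its covariance matrix at $\theta^*$ is denoted by $\mathcal I_T$. Finally, let
\[
\Gamma_{11}=\frac12\int\Tr\big\{V^{-1}(\partial_1V)V^{-1}\partial_1V\big\}(\by,\theta_1^*)\,\nu(dz).
\]

\begin{theorem}\label{lan}
Suppose that {\rm[A1]} and {\rm[A2]} hold, $h\to0$ and $nh\to\infty$.
\begin{description}
\item[(a)] The above scores exist, and $\sup_{n}\sup_{\theta}E_\theta|\Delta_n(\theta)|^p<\infty$ for every $p>1$. The laws of the data are dominated, with densities $p_n(\theta)$ that are continuous in $\theta$.
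\item[(b)] The limit $\Gamma_{22}=\lim_{T\to\infty}T^{-1}\mathcal I_T$ exists. If $m=0$, then
\[
\Gamma_{22}=\int\big((\partial_2A)^\star V^{-1}\partial_2A\big)(z,\theta^*)\,\nu(dz).
\]
\item[(c)] Let $\bbZ_n(u)=p_n(\theta^*+a_nu)/p_n(\theta^*)$ and $\Gamma=\diag(\Gamma_{11},\Gamma_{22})$. Under $P_{\theta^*}$, $\Delta_n\to^dN_\sfp(0,\Gamma)$, and for every $R>0$,
\[
\sup_{|u|\le R}\Big|\log\bbZ_n(u)-\Delta_n[u]+\frac12\Gamma[u^{\otimes2}]\Big|\to^p0 .
\]
\end{description}
\end{theorem}

When $\Gamma$ is invertible, H\'ajek's convolution and minimax theorems \cite[Chapter II]{IK} make $\Gamma^{-1}$ the efficiency bound. We call an estimator $\wh\theta$ {\it efficient} if
\begin{equation}\label{eff}
a_n^{-1}(\wh\theta-\theta^*)-\Gamma^{-1}\Delta_n\to^p0 .
\end{equation}
By the convolution theorem and Le Cam's third lemma, (\ref{eff}) holds if and only if $\wh\theta$ is regular with limit law $N(0,\Gamma^{-1})$. The same is true for each block of $\theta$.

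\begin{remark}
Positivity of $\Gamma_{22}$ can be checked without a filter. Suppose that $\partial_2E_\theta[\varphi(Y)][v]\ne0$ at $\theta^*$ for some bounded continuous cylinder function $\varphi$. The sum of $N$ unit shifts of $\varphi$ has variance $O(N)$. The Cram\'er--Rao inequality then gives $\Gamma_{22}[v^{\otimes2}]>0$.
\end{remark}

\section{Likelihood analysis for $\wh\theta^M$ and $\wh\theta^B$}\label{s:mle}

Let $\wh\theta^M$ be any measurable maximizer of $p_n$ on $\ol\Theta$. Let $\wh\theta^B$ be the posterior mean for a continuous prior density on $\Theta$ that is bounded above and bounded away from zero.

\begin{theorem}\label{mle}
Suppose that {\rm[A1]--[A3]} hold, $h\to0$, and $nh\ge n^{\ep_0}$ for some $\ep_0>0$ and all large $n$. Then, under $P_{\theta^*}$:
\begin{description}
\item[(a)] $\wh\theta^M$ and $\wh\theta^B$ satisfy {\rm(\ref{eff})}.
\item[(b)] For ${\sf A}\in\{M,B\}$ and every continuous $f$ of polynomial growth,
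\[
E\big[f\big(a_n^{-1}(\wh\theta^{\sf A}-\theta^*)\big)\big]\to E[f({\sf Z})],\qquad{\sf Z}\sim N_\sfp(0,\Gamma^{-1}).
\]
\item[(c)] The total variation distance between the posterior law of $a_n^{-1}(\theta-\theta^*)$ and $N(\Gamma^{-1}\Delta_n,\Gamma^{-1})$ tends to zero in probability.
\end{description}
\end{theorem}

\section{An efficient adaptive quasi-likelihood}\label{s:q}

Let $\nabla$ be the backward difference on the sampling grid. Let $b$ be the $(k+1)$-fold convolution of $1_{[0,1]}$. Repeated integration gives
\[
h^{-k-1/2}\nabla^{k+1}Y_{t_j}=h^{-1/2}\int b(j-t/h)\,dY^k_t .
\]
These differences are asymptotically a moving average of order $k$, and we whiten them block by block. For $k=1$, likelihoods that retain this correlation were proposed by Ferretti et al.\ \cite{F}.

Take an integer $K>k$ and put $\tau=Kh$. The splines $b(j-\cdot)$, $k<j\le K$, are linearly independent and supported in $[0,K]$. Let $e_1,\dots,e_{K-k}$ be an orthonormal basis of their span in $L^2[0,K]$. For $1\le l<\lfloor n/K\rfloor$ and $1\le i\le K-k$, define
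\[
\cD_{l,i}=h^{-1/2}\int_{l\tau}^{(l+1)\tau}e_i(t/h-lK)\,dY^k_t,\qquad
\hY_l=\big(h^{-j}\nabla^jY_{l\tau}\big)_{0\le j\le k}.
\]
Both are linear functions of the data, with coefficients that do not involve the model. Let
\[
\bbH^{(1)}_n(\theta_1)=-\frac12\sum_{l,i}\Big\{V(\hY_l,\theta_1)^{-1}[\cD_{l,i}^{\otimes2}]+\log\det V(\hY_l,\theta_1)\Big\},
\]
and let $\wh\theta_1^Q$ maximize $\bbH_n^{(1)}$ on $\ol\Theta_1$.

If $m=0$, put $\kappa_i=\int_0^Ke_i(s)ds$, $\kappa=\sum_i\kappa_i^2$, $\Xi_l=h^{1/2}\sum_i\kappa_i\cD_{l,i}$, and
\[
\bbH^{(2)}_n(\theta)=\sum_lV(\hY_l,\theta_1)^{-1}\Big[A(\hY_l,\theta),\ \Xi_l-\frac{h\kappa}2A(\hY_l,\theta)\Big].
\]
Let $\wh\theta_2^Q$ maximize $\bbH^{(2)}_n(\wh\theta_1^Q,\cdot)$ on $\ol\Theta_2$.

\begin{theorem}\label{qmle}
Suppose that {\rm[A1]}, {\rm[A2]} and {\rm[A3](i)} hold, $nh\to\infty$ and $nh^2\to0$. Choose $K=K_n\to\infty$ with $nh^2K^2\to0$.
\begin{description}
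\item[(a)] For all $k$ and $m$, the estimator $\wh\theta_1^Q$ is regular and $n^{1/2}(\wh\theta_1^Q-\theta_1^*)\to^dN(0,\Gamma_{11}^{-1})$.
\item[(b)] If $m=0$ and {\rm[A3](ii)} holds, then $(\wh\theta_1^Q,\wh\theta_2^Q)$ satisfies {\rm(\ref{eff})}.
\end{description}
\end{theorem}

For comparison, the estimator of \cite{G06}, where $k=d=1$, has asymptotic variance $\frac98\Gamma_{11}^{-1}$.

\section{Examples}\label{s:ex}

The model of \cite{GY24} is $dX=A(X,Y)dt+B(X,Y)dw$, $dY=H(X,Y)dt$. Suppose that $(y,H)$ can be completed by some $\xi$ to a global coordinate system, and that $V=H_xBB^\star H_x^\star$ is a function of $(y,H)$. After a rotation of the noise, the model becomes (\ref{sde}) with $k=1$. Our $\theta_1$ then collects the parameters that enter $V$.

For constant $B$, [A2] follows from a Lyapunov condition. Indeed, a deterministic control steers the difference of two initial points to zero in unit time. By Girsanov's theorem, the laws $P_1^\theta(z,\cdot)$ then overlap uniformly for $z$ in a compact set, and Harris' theorem applies.

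For the FitzHugh--Nagumo model
\[
dX=(\gamma Y-X+\beta)dt+\varsigma\,dw,\qquad dY=\varepsilon^{-1}(Y-Y^3-X+s)dt,\qquad \varepsilon,\gamma,\varsigma>0,
\]
the powers of $1+x^2+\varepsilon\gamma y^2$ are Lyapunov functions. With $Y^1=dY/dt$,
\[
dY^1=\varepsilon^{-1}\big\{(1-\varepsilon-3Y^2)Y^1+(1-\gamma)Y-Y^3+s-\beta\big\}dt-\varepsilon^{-1}\varsigma\,dw,
\]
where $Y^2$ and $Y^3$ are powers of $Y$. The voltage identifies $s$ and $\beta$ only through their difference. If $s$ is known, all three theorems apply with $\theta_1=\varsigma/\varepsilon$ and $\theta_2=(\varepsilon,\gamma,\beta)$. The optimal rate for $\varepsilon$ is thus $(nh)^{1/2}$, whereas \cite{GY24} attains $(n/h)^{1/2}$ from complete observations.

Next, consider the generalized Langevin equation
\[
dq=p\,dt,\qquad dp=(-U'(q)+\lambda^\star x)dt,\qquad dx=-(\lambda p+Mx)dt+\Sigma\,dw,
\]
with $x\in\R^r$, $\lambda_1\ne0$ and $\Sigma$ invertible. When $q$ is observed, it has the form (\ref{sde}) with $k=2$, $\xi=(x_2,\dots,x_r)$ and $V=|\Sigma^\star\lambda|^2$. Under [A1]--[A3], Theorems \ref{lan} and \ref{mle} give efficient estimation of the potential and of the memory parameters from positions alone.

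\section{Representation of the score}\label{s:score}

We call $\Psi$ a {\it weight} for a statistic $O$, with respect to some coordinates of $\theta$, if the following holds for every bounded continuous $\varphi$. The corresponding derivatives of $E[\varphi(O)]$ exist, are continuous in $\theta$ (in $(z,\theta)$ under $P^z_\theta$), and equal $E[\varphi(O)\Psi]$. A weight is centered, and the score is $E[\Psi|O]$, whichever weight is used. Integrated along a segment in $\Theta'$, the identity extends to all measurable $\varphi$ whose second moments are bounded in $\theta$.

Write (\ref{sde}) as $dZ=(\sN Z+\sE A)dt+\sE B\,dw$. Here $\sN$ is the shift that moves $y^{i+1}$ to the place of $y^i$, and $\sE$ is the embedding of the last $d+m$ coordinates. For an adapted process $v$, let $D_v$ be the Malliavin derivative in the direction $v$. Then $D_vZ$ solves the linearized equation with the additional drift $\sE Bv$. For $c,G\in\bigcap_p\mathbb D^{1,p}$ and $v$ with all moments, we have \cite[Section 1.3]{N}
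\begin{equation}\label{ibp}
E[c\,D_vG]=E\Big[G\Big(c\int v^\star dw-D_vc\Big)\Big].
\end{equation}

\paragraph{Truncation.}
When applying (\ref{ibp}) in Lemmas \ref{block} and \ref{adapted}, we may assume that $A$ has compact support in $z$. To see this, replace $A$ by $A\,\chi_0(z/R)$, where $\chi_0$ is a smooth cutoff equal to one on the unit ball. On a bounded time interval, the new solution $Z^R$ equals $Z$ unless $Z$ leaves the ball of radius $R$. This event has probability at most $C_p(1+|z|)^{C_p}R^{-p}$ for every $p$, and in any case $\sup|Z^R|=\cO(R^C)$. Hence $\sup|Z^R|=\cO(1)$ uniformly in $R$.

The weights below are built from linear equations with bounded coefficients, in which $A$ enters only through source terms. Their moments are therefore bounded uniformly in $R$. Off the exit event they coincide with the untruncated weights, so the integrated identity passes to the limit. The required continuity in $(z,\theta)$ follows from these moment bounds and from continuity in probability of non-exploding solutions of locally Lipschitz equations.

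\subsection{A weight for a short block}

Put $q_{\theta_1}=\frac12(V^{-1}(\partial_1V)V^{-1})(\cdot,\theta_1)$. Define $\zeta_{l,i}$ like $\cD_{l,i}$, with $dw^1$ in place of $dY^k$, for all $l\ge0$. These are independent standard Gaussian vectors. For a symmetric matrix function $q$, set
\begin{align*}
U_{l,i}(q,\theta_1)&=q(\hY_l)\big[\cD_{l,i}^{\otimes2}-V(\hY_l,\theta_1)\big],\\
U^\circ_{l,i}(q,\theta_1)&=q(\bY_{l\tau})\big[(\sigma(\bY_{l\tau},\theta_1)\zeta_{l,i})^{\otimes2}-V(\bY_{l\tau},\theta_1)\big].
\end{align*}
The {\it frozen model} at $z$ is the Gaussian model obtained by replacing $A$ by $0$ and $B(Z_t,\theta)$ by $B(z,\theta)$.

\begin{lemma}\label{block}
Fix $K\ge1$ and let $0<h\le1$.
\begin{description}
\item[(a)] Under $P^z_\theta$, the vector $O=(Y_h,\dots,Y_{(K-1)h},Z_{Kh})$ has a weight
$\cW=\cW^\circ+\cO(h^{1/2})$
with respect to $\theta$, which is a function of $Z_{[0,Kh]}$. Here $\cW^\circ=\cO(1)$ is the score of $O$ in the frozen model, expressed through $w$.
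\item[(b)] If $K>k$, the $\theta_1$-part of $\cW^\circ$ equals $\sum_{i\le K-k}U^\circ_{0,i}(q_{\theta_1},\theta_1)$ plus a centered variable whose $L^2$-norm is bounded independently of $K$, $z$ and $\theta$.
\end{description}
\end{lemma}

\begin{proof}
{\it Step 1: scaling.} Let $\sS_h$ multiply $y^i$ by $h^{k-i+1/2}$ and $\xi$ by $h^{1/2}$. For $s\in[0,K]$, put $\wt Z_s=\sS_h^{-1}(Z_{hs}-e^{hs\sN}z)$ and $\wt w_s=h^{-1/2}w_{hs}$. With coefficients evaluated at $Z_{hs}$,
\[
d\wt Z=(\sN\wt Z+h^{1/2}\sE A)ds+\sE B\,d\wt w .
\]
For a path $x$, let $\Pi x$ consist of the $y^0$-components of $x_1,\dots,x_{K-1}$ and the whole of $x_K$. Then $F=\Pi\wt Z$ is an affine bijective image of $O$, by a map that does not depend on $\theta$.

Set $\dot A[x]=h^{1/2}\partial_zA[\sS_hx]$ and $\dot B[x]=\partial_zB[\sS_hx]$. Then $\dot A=\cO(h)$ and $|\dot B|\le Ch^{1/2}$. Let $\partial$ be the derivative in one coordinate of $\theta$. For adapted $u$, define
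\begin{align*}
d\Phi&=\sN\Phi\,ds+\sE\dot B[\Phi]\,d\wt w,&\Phi_0&={\rm Id},\\
dJ^u&=(\sN J^u+\sE Bu)ds+\sE\dot B[J^u]\,d\wt w,&J^u_0&=0,\\
dI&=\sN I\,ds+\sE(\dot B[I]+\partial B)\,d\wt w,&I_0&=0 .
\end{align*}
The drift is left out of these equations on purpose; it is absorbed in the directions
\[
v^u=u-B^{-1}\dot A[J^u],\qquad v^0=B^{-1}\big(h^{1/2}\partial A+\dot A[I]\big).
\]
Comparing linear equations, we obtain
\begin{equation}\label{var}
D_{v^u}\wt Z=J^u,\qquad\partial\wt Z=I+D_{v^0}\wt Z .
\end{equation}
Also $\Phi_s^{\pm1}=e^{\pm s\sN}+\cO(h^{1/2})$, with constants independent of $z$, and $J^u_t=\Phi_t\int_0^t\Phi_s^{-1}\sE Bu_s\,ds$.

Thus $\Pi J^u=\int_0^KR_su_s\,ds$ with $R_s=GQ_s$. Here the adapted matrix $Q_s$ stacks the matrices $\Phi_s^{-1}\sE B\,1_{\{s\le j\}}$, $1\le j\le K$, and $G$ is made of rows of $\Phi_1,\dots,\Phi_K$. Let $\cM=\int_0^KR_sR_s^\star ds$.

{\it Step 2: $\cM^{-1}=\cO(1)$.} Let
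\[
\cM_j=\int_{j-1}^j(\Phi_j\Phi_s^{-1}\sE)(\Phi_j\Phi_s^{-1}\sE)^\star ds .
\]
For $\ep\in(0,1]$, restrict the integral to $[j-\ep,j]$ and rescale with step $\ep h$. This gives
\[
\cM_j\ge\sS_\ep\big(\cM_\infty+\cO(\ep^{1/2})\big)\sS_\ep,\qquad
\cM_\infty=\int_0^1e^{s\sN}\sE\sE^\star e^{s\sN^\star}ds .
\]
The matrix $\cM_\infty$ is positive definite, because the ranges of $\sN^i\sE$, $0\le i\le k$, span the state space. Hence the least eigenvalue of $\cM_j$ is below $c\ep^{2k+1}$ with probability at most $C_p\ep^{p/2}$, for every $p$. So $\cM_j^{-1}=\cO(1)$.

Pad a vector $x$ dual to $F$ with zeros to obtain state vectors $x_1,\dots,x_K$. Put $\pi_j=\sum_{i\ge j}(\Phi_i\Phi_j^{-1})^\star x_i$. Then $\cM[x^{\otimes2}]\ge c\sum_j\cM_j[\pi_j^{\otimes2}]$. Since $x_K=\pi_K$ and $x_j=\pi_j-(\Phi_{j+1}\Phi_j^{-1})^\star\pi_{j+1}$ for $j<K$, the claim follows.

{\it Step 3: the weight.} Let $u_r$ be the columns of $Q^\star$, let $v_r=v^{u_r}$, and put $c=G^\star\cM^{-1}\Pi I$. Then $\sum_rc_r\Pi J^{u_r}=\Pi I$. By (\ref{var}), $\partial F=D_{v^0}F+\sum_rc_rD_{v_r}F$. The chain rule and (\ref{ibp}) now give the weight
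\[
\cW=\int (v^0)^\star d\wt w+\sum_r\Big(c_r\int v_r^\star d\wt w-D_{v_r}c_r\Big).
\]

We have $v^0=\cO(h^{1/2})$ and $D_{v_r}Z_{hs}=\sS_hJ_s^{u_r}=\cO(h^{1/2})$. The linear equation for $D_{v_r}\Phi$ has sources of order $\cO(h^{1/2})$. Consequently $D_{v_r}\Phi^{\pm1}$, $D_{v_r}G$, $D_{v_r}\cM$ and $D_{v_r}\cM^{-1}$ are $\cO(h^{1/2})$. In the equation for $D_{v_r}I$, every source is $\cO(h^{1/2})$ except $\sE(\partial B)v_r\,ds$. So each factor in $\cW$ differs by $\cO(h^{1/2})$ from its value in the frozen model.

In the frozen model, $R$ and $\cM$ are deterministic and $F=\int R\,d\wt w$. The weight there is $F^\star\cM^{-1}\partial F$ minus a constant. The $\bY$-components of $F$ are the vectors $\sigma\int e\,d\wt w^1$, where $e$ runs through the $K+k$ linearly independent functions
\begin{equation}\label{spl}
(j-s)_+^k/k!\quad(1\le j<K),\qquad (K-s)^i/i!\quad(0\le i\le k).
\end{equation}
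The $(y^k,\xi)$-component of $\wt Z_K$ is $B\wt w_K$. Hence $\partial F$ is a linear function of $F$. The frozen weight is therefore a function of $F$, so it is the score. This proves (a).

{\it Step 4.} The span of (\ref{spl}) contains $e_1,\dots,e_{K-k}$. Complete these to an orthonormal basis. The $\bY$-components of $F$ are then equivalent, through a map free of $\theta$, to $K+k$ independent $N(0,V)$ vectors. Their score is the sum in (b) plus $2k$ further terms of the same kind.

Write $B^\xi=(B',B'')$. Given the $\bY$-components, the $\xi$-component is Gaussian with mean $B'\sigma^{-1}\wt Y^k_K$ and covariance $KB''(B'')^\star$. Its conditional score is a centered quadratic polynomial in $K^{-1/2}\wt w_K$ with bounded coefficients. This proves (b).
\end{proof}

\subsection{An adapted weight for $\theta_2$}

For $\lambda>0$, define
\begin{equation}\label{damp}
\begin{aligned}
dJ_t&=-\lambda J_t\,dt+\big(\partial_\xi B^\xi[J_t]+\partial_2B^\xi\big)dw_t,\qquad J_0=0,\\
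g_t&=B^{-1}\Big(\partial_2A+\partial_\xi A[J_t]+\lambda\binom0{J_t}\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{adapted}
Under $P^z_\theta$, the integral $\int_0^tg_s^\star dw_s$ is a weight with respect to $\theta_2$ for any finite set of values of $\bY$ on $[0,t]$. For each $p$ and all $\lambda\ge\lambda(p)$, the $L^p(P_\theta)$-norm of $g_t$ is bounded uniformly in $t$ and $\theta$. Restarting $J$ from zero at a time $s\le t$ changes $g_t$ by at most $Ce^{-(t-s)}$ in that norm.
\end{lemma}

\begin{proof}
Embed $J$ in the state space with zero $\bY$-components. The first $d$ rows of $B$ depend on neither $\xi$ nor $\theta_2$. Hence $\partial_2Z-J$ solves the linearized equation with the additional drift $\sE Bg$. It follows that $\partial_2\bY=D_g\bY$, and (\ref{ibp}) applies with $c=1$.

The derivatives of $B$ are bounded. So It\^o's formula gives $\frac d{dt}E|J_t|^{2p}\le(C_p-2p\lambda)E|J_t|^{2p}+C_p$. The same inequality without the last term holds for the difference of two solutions. The bounds on $g$ follow by the Cauchy--Schwarz inequality.
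\end{proof}

\subsection{Proof of Theorem \ref{lan}(a)}

The weights of Lemma \ref{block} add over consecutive blocks. To see this, give each block its own copy of the parameter. By the Markov property, the derivative of $E[\varphi]$ in one copy is $E[\varphi\cW]$, where $\cW$ is the weight of that block. These derivatives are jointly continuous, so the chain rule applies on the diagonal.

Next we account for the initial law. Let $O$ have weight $\Psi$ under the laws $P^z_\theta$. Start the process from the origin at time $-N$, and write $E^{N}$ for the expectation. Let $\cW_{-i}$ be the weight of Lemma \ref{block} on $[-i,-i+1]$, with $K=h=1$. Then
\[
\partial_\theta E^N[\varphi(O)]=\sum_{i=1}^NE^N[\varphi(O)\cW_{-i}]+E^N[\varphi(O)\Psi].
\]
Since $\cW_{-i}$ is centered, [A2] bounds the $i$-th term by $Ce^{-i/C}$. Again by [A2], each term converges to its stationary value, uniformly in $\theta$. So $\rho+\Psi$ is a weight under $P_\theta$, where
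\[
\rho=(\rho^{(1)},\rho^{(2)})=\sum_{i\ge1}E_\theta[\cW_{-i}|Z_0]=\cO(1).
\]
The series converges in every $L^p$ by the covariance inequality for mixing processes.

Let $\cW_l$ be the weight on $[l\tau,(l+1)\tau]$. For any fixed $K$ and $\lambda$, we have shown that
\begin{equation}\label{rep}
\begin{aligned}
\Delta_n^{(1)}(\theta)&=n^{-1/2}E_\theta\Big[\rho^{(1)}+\sum_{0\le l<n/K}\cW_l^{(1)}\,\Big|\,{\rm data}\Big],\\
\Delta_n^{(2)}(\theta)&=T^{-1/2}E_\theta[\Psi_T|\,{\rm data}],\qquad\Psi_T=\rho^{(2)}+\int_0^Tg^\star dw .
\end{aligned}
\end{equation}
The $\theta_2$-score of the continuous record is $E_\theta[\Psi_T|\cY_T]$. The $\cW_l$ are martingale differences, so Burkholder's inequality bounds all moments of $\Delta_n(\theta)$.

Using blocks with $K=1$ and arbitrary steps not exceeding one, we also obtain
\begin{equation}\label{lip}
|\partial_\theta E_\theta f(Y_{s_1},\dots,Y_{s_r})|\le C_{r,L}\|f\|_\infty
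\end{equation}
for bounded continuous $f$ and any times $s_i$ in an interval of length $L$.

The law of the data is Lipschitz in $\theta$ for total variation. It is therefore dominated by a countable mixture of these laws. Let $\theta_s=\theta+sa_nu$, and choose jointly measurable densities. The integrated identity says that the densities $p_s$ at $\theta_s$ have a version, absolutely continuous in $s$, with
\begin{equation}\label{ode}
\partial_sp_s=p_s\,\Delta_n(\theta_s)[u].
\end{equation}
Apply the chain rule to $(p_s+\delta)^{1/\sfq}$ and let $\delta\downarrow0$. This gives $\int|p_1^{1/\sfq}-p_0^{1/\sfq}|^\sfq\le C_\sfq|u|^\sfq$ for every $\sfq\ge2$. Kolmogorov's criterion now provides densities that are continuous in $\theta$. Moreover,
\begin{equation}\label{hold}
E_{\theta^*}\big|\bbZ_n(u)^{1/\sfq}-\bbZ_n(v)^{1/\sfq}\big|^\sfq\le C_\sfq|u-v|^\sfq .
\end{equation}
This completes the proof of (a).\qed

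\section{Proof of Theorem \ref{lan}(b) and (c)}

\subsection{Approximation of the score for $\theta_1$}

For fixed $K>k$, let
\[
S_n^{(1)}=n^{-1/2}\partial_1\bbH_n^{(1)}(\theta_1^*)=n^{-1/2}\sum_{l,i}U_{l,i}(q_{\theta_1^*},\theta_1^*).
\]

\begin{lemma}\label{app1}
For every $\ep>0$ there is $K$ such that, for each $R$, all large $n$ and all $\theta=\theta^*+a_nu$ with $|u|\le R$,
\[
\big\|\Delta_n^{(1)}(\theta)-(S_n^{(1)}-E_\theta S_n^{(1)})\big\|_{L^2(P_\theta)}\le\ep,\qquad
|\Var_\theta S_n^{(1)}-\Gamma_{11}|\le\ep .
\]
\end{lemma}

\begin{proof}
We make three replacements in the centered sum.
\begin{itemize}
\item Replace $U(q_{\theta_1^*},\theta_1^*)$ by $U(q_{\theta_1^*},\theta_1)$. Each term changes by $\cO(n^{-1/2})$. By Lemma \ref{mom}(b), the normalized centered sum changes by $\cO(T^{-1/2})$.
\item Replace $U$ by $U^\circ$. By Lemmas \ref{loc} and \ref{mom}(b), the cost is $\cO(h^{1/2})$.
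\item Replace $q_{\theta_1^*}$ by $q_{\theta_1}$ in the resulting martingale. The cost is $\cO(n^{-1/2})$.
\end{itemize}
Hence $S_n^{(1)}-E_\theta S_n^{(1)}=M_n+o(1)$ in $L^2$, where
\begin{equation}\label{Mn}
M_n=n^{-1/2}\sum_{l,i}U^\circ_{l,i}(q_{\theta_1},\theta_1),\qquad\Var_\theta M_n\to(1-k/K)\Gamma_{11}.
\end{equation}

By Lemma \ref{block} and orthogonality of martingale differences, the variable $n^{-1/2}(\rho^{(1)}+\sum_l\cW_l^{(1)})$ is within $CK^{-1/2}+o(1)$ of $M_n$ in $L^2$, with $C$ independent of $K$. Condition on the data, use (\ref{rep}), and take $K$ large.
\end{proof}

The mean of $S_n^{(1)}$ may diverge when $nh^2\not\to0$. This does no harm, because the statistic is centered by its exact expectation.

\subsection{Forgetting the hidden coordinates}

Let ${\sf K}(z,\cdot)$ be the law of $(\bY_{[0,1]},\xi_1)$ under $P^z_\theta$, and let $\KL$ denote relative entropy.

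\begin{lemma}\label{ent}
If $z=(\by,x)$ and $z'=(\by,x')$, then $\KL({\sf K}(z,\cdot)\,|\,{\sf K}(z',\cdot))\le C(1+|z|+|z'|)^C$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
Under $P^z_\theta$, solve on $[0,1)$
\[
d\delta_t=-\frac{\delta_t}{1-t}dt+\big(B^\xi(\bY_t,\xi_t+\delta_t)-B^\xi(\bY_t,\xi_t)\big)dw_t,\qquad\delta_0=x'-x .
\]
The process $\vartheta_t=\delta_t/(1-t)$ has no drift, and its diffusion coefficient is bounded by $C|\vartheta_t|$. So $\|\sup_{t<1}|\vartheta_t|\|_p\le C_p|x-x'|$, and $\delta_t\to0$ as $t\uparrow1$.

The first $d$ rows of $B$ do not depend on $\xi$. Therefore $Z'=(\bY,\xi+\delta)$ solves (\ref{sde}) from $z'$ with $dw$ replaced by $dw+v\,dt$, where
\[
v=B(Z')^{-1}\Big(A(Z)-A(Z')-\binom0\vartheta\Big).
\]
By Girsanov's theorem, localization and lower semicontinuity of entropy, the law of $Z'$ has entropy at most $\frac12E\int_0^1|v|^2dt$ relative to $P_\theta^{z'}$. Finally, $Z$ and $Z'$ give the same value of $(\bY_{[0,1]},\xi_1)$.
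\end{proof}

\begin{lemma}\label{forget}
For every $\ep>0$ there is an integer $j_0$ with the following property. For all $\theta$, all integers $L>2j_0$, and every function $G$ of $Z_{[j_0,L-j_0]}$,
\[
\big\|E_\theta[G|\cY_L,Z_0,Z_L]-E_\theta[G|\cY_L]\big\|_2\le\ep\|G\|_4 .
\]
\end{lemma}

\begin{proof}
By truncation, it suffices to show that the left side tends to zero as $j_0\to\infty$, uniformly over real $G$ with $|G|\le1$. We first remove $Z_L$ from the conditioning, and then $Z_0$. In the two cases put, respectively,
\begin{align*}
O&=(\bY_{[0,L]},Z_0),&F_j&=E[G|O,Z_{[j,L]}]\quad(L-j_0\le j\le L),\\
O&=\bY_{[0,L]},&F_j&=E[G|O,Z_{[0,j]}]\quad(0\le j\le j_0).
\end{align*}
By the Markov property, $F_j=f_j(\xi_j,O)$ with $|f_j|\le1$. In each case the $\sigma$-fields are nested, so the increments of $(F_j)$ are orthogonal. Hence some $j$ satisfies $\|F_j-F_{j+1}\|_2^2\le1/j_0$.

The variable to be compared with $E[G|O]$ is $F_L$ in the first case and $F_0$ in the second. It is a conditional expectation of $F_j$ given a $\sigma$-field containing $\sigma(O)$. So it suffices to show that $F_j$ is close in probability to a function of $O$ bounded by one.

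Let $\omega$ be an independent uniform variable. Let $P$ be the law of $(Z_{[0,j]},\omega,\bY_{[j,L]},\xi_{j+1})$. Let $Q$ be the law of the same variables when the process is restarted at time $j$ from $(\bY_j,0)$; here $\xi_j$ still denotes the value before the restart. By Lemma \ref{ent} and the chain rule for entropy, $\KL(P|Q)+\KL(Q|P)\le C$. Consequently, for every event $D$,
\begin{equation}\label{ac}
Q(D)\le\frac{C+\log2}{\log(1/P(D))},\qquad P(D)\le\frac{C+\log2}{\log(1/Q(D))}.
\end{equation}

Let $O^-$ be the part of $O$ up to time $j$. Choose $\xi'=\psi(O^-,\omega)$ with the same conditional law as $\xi_j$ given $O^-$. Under $Q$, the pair $(\bY_{[j,L]},\xi_{j+1})$ is conditionally independent of $(\xi_j,\omega)$ given $O^-$. So $(\xi',O,\xi_{j+1})$ and $(\xi_j,O,\xi_{j+1})$ have the same law under $Q$.

With $\eta=j_0^{-1/4}$, we have $P[|F_j-F_{j+1}|>\eta]\le j_0^{-1/2}$. The first inequality in (\ref{ac}) then gives
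\[
Q\big[|f_j(\xi_j,O)-f_j(\xi',O)|>2\eta\big]\le2Q\big[|F_j-F_{j+1}|>\eta\big]\le C/\log j_0 .
\]
By the second inequality in (\ref{ac}), the event on the left has $P$-probability at most $C/\log\log j_0$. Fubini's theorem lets us fix a value of $\omega$ that preserves this bound. For that value, $f_j(\xi',O)$ is a function of $O$.
\end{proof}

\subsection{Approximation of the score for $\theta_2$}

Let $L$ be an integer and let $f=f(Y_{s_1},\dots,Y_{s_r})$ be bounded and Lipschitz, with $s_i\in[0,L]$. Let $f_l$ be its shift by the time $lL$. Let $f_l^n$ be obtained from $f_l$ by rounding all times down to the grid. Define the statistic
\begin{equation}\label{Sf}
S_n(f)=T^{-1/2}\sum_{0\le l<N}f_l^n,\qquad N=\lfloor T/L\rfloor .
\end{equation}
We have $f_l^n-f_l=\cO(h^{1/2})$. By Lemma \ref{mom}(a) and (\ref{lip}),
\begin{equation}\label{Sfb}
S_n(f)-E_\theta S_n(f)=\cO(1),\qquad|\partial_\theta E_\theta S_n(f)|\le C_fT^{1/2}.
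\end{equation}

\begin{lemma}\label{app2}
The limit $\Gamma_{22}=\lim T^{-1}\mathcal I_T$ exists. For every $\ep>0$ there are $L$, $f$ and a ball $\cN$ centered at $\theta^*$ such that $S_n^{(2)}=S_n(f)$ satisfies, for all large $n$ and all $\theta\in\cN$,
\[
\big\|\Delta_n^{(2)}(\theta)-(S_n^{(2)}-E_\theta S_n^{(2)})\big\|_{L^2(P_\theta)}\le\ep,\qquad
|\Var_\theta S_n^{(2)}-\Gamma_{22}|\le\ep .
\]
\end{lemma}

\begin{proof}
Fix $\lambda\ge\lambda(8)$ and $\ep\in(0,1)$. In this proof, $C$ does not depend on $\ep$, $L$ or $\theta$.

{\it Step 1: long blocks.} Let $G_l$ be the integral of $g^\star dw$ over $[lL,(l+1)L]$, with $J$ restarted from zero at time $lL$. It is a centered function of $Z$ on that block, and $\|G_l\|_8\le CL^{1/2}$. By Lemma \ref{adapted} and It\^o's isometry,
\begin{equation}\label{b1}
T^{-1/2}\Big\|\Psi_T-\sum_{l<N}G_l\Big\|_2\le CL^{-1/2}+o(1).
\end{equation}
The blocks are conditionally independent given their endpoints. Thus the conditional expectation of $G_l$ given $\cY_T$ and $(Z_{jL})_{0\le j\le N}$ is
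\[
\wh G_l=E_\theta\big[G_l\,\big|\,Y_{[lL,(l+1)L]},Z_{lL},Z_{(l+1)L}\big].
\]

Take $j_0$ from Lemma \ref{forget}, and take $L>2j_0/\ep^2$. In $L^2$, $G_0$ is within $Cj_0^{1/2}$ of the integral over $[j_0,L-j_0]$ with $J$ restarted at $j_0$. Applying Lemma \ref{forget} to that integral, we obtain for all $\theta$
\begin{equation}\label{b2}
\big\|\wh G_0-E_\theta[G_0|\cY_L]\big\|_2\le C\ep L^{1/2}.
\end{equation}
The intermediate projection $G'=E_\theta[G_0|\cY_L,Z_0]$ is within the same distance of both variables in (\ref{b2}).

Bounded Lipschitz cylinder functions are dense in $L^8(\cY_L,P_{\theta^*})$. Choose one, $f$, within $\ep L^{1/2}$ of $E_{\theta^*}[G_0|\cY_L]$. At $\theta=\theta^*$ we then have
\begin{equation}\label{b3}
\|G'-f\|_2\le C\ep L^{1/2},\qquad\|f\|_8\le CL^{1/2}.
\end{equation}

{\it Step 2: both norms in {\rm(\ref{b3})} are continuous in $\theta$.} For the second norm this follows from weak continuity. The first needs an argument, because the path laws for different $\theta_1$ are in general mutually singular.

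On a fixed Wiener space with expectation $E^0$ and Wiener process $W=(W^1,W^2)$, solve (\ref{sde}) from $z$ with $A$ replaced by zero. Let $M$ be the stochastic exponential of $\int(B^{-1}A)^\star dW$ at time $L$. By non-explosion, $E^0M=1$, and tilting by $M$ produces $P^z_\theta$.

On this space $\bY$ solves an autonomous equation driven by $W^1$, with invertible coefficient $\sigma$. Hence $\cY_L=\sigma(W^1_{[0,L]})$ up to null sets, for every $(z,\theta)$. Bayes' formula gives
\[
G'=E^0[MG_0|W^1]\big/E^0[M|W^1].
\]
The variables $M$, $G_0$ and $f$ are continuous in probability in $(z,\theta)$. By Scheff\'e's lemma, $M$ is continuous in $L^1$. Since $E^0[M|G_0|^8]$ is locally bounded, $MG_0$ is continuous in $L^1$ too. So $G'$ is continuous in probability, and $M|G'-f|^2$ is locally uniformly integrable.

It follows that $E^z_\theta|G'-f|^2$ is continuous in $(z,\theta)$, with polynomial growth in $z$. Its integral against $\nu_\theta$ is therefore continuous. Thus (\ref{b3}) holds, with a larger $C$, on a ball $\cN$ centered at $\theta^*$.

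{\it Step 3: summation.} For $\theta\in\cN$, interpolation between $L^2$ and $L^8$ gives $\|\wh G_l-f_l\|_4\le C\ep^{1/3}L^{1/2}$. This variable is a function of $Z$ on the $l$-th block. The covariance inequality therefore yields
\[
\Big\|\sum_{l<N}(\wh G_l-f_l+E_\theta f_l)\Big\|_2\le C\ep^{1/3}(NL)^{1/2}.
\]
Combine this with (\ref{b1}), conditioning first on $\cY_T$ and the endpoints, and then on $\cY_T$ alone. We obtain
\begin{equation}\label{b4}
\limsup_{T\to\infty}\ \sup_{\theta\in\cN}\ T^{-1/2}\Big\|E_\theta[\Psi_T|\cY_T]-\sum_{l<N}(f_l-E_\theta f_l)\Big\|_2\le C\ep^{1/3}.
\end{equation}

The variance of $T^{-1/2}\sum_lf_l$ converges, uniformly in $\theta$, to the continuous function
\[
v_f(\theta)=L^{-1}\sum_{l=-\infty}^\infty\Cov_\theta(f_0,f_l).
\]
By (\ref{b4}), all limit points of the bounded family $T^{-1}\mathcal I_T$ lie within $C\ep^{1/3}$ of $v_f(\theta^*)$. Since $\ep$ is arbitrary, $\Gamma_{22}$ exists. After shrinking $\cN$, we have $|v_f-\Gamma_{22}|\le C\ep^{1/3}$ on $\cN$.

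By Lemma \ref{mom}(a), replacing $f_l$ by $f_l^n$ changes the normalized centered sum by $\cO(h^{1/2})$. Conditioning (\ref{b4}) on the data and renaming $\ep$ completes the proof.
\end{proof}

If $m=0$, then $\Psi_T$ is $\cY_T$-measurable and $g=\sigma^{-1}\partial_2A$. This gives the formula in Theorem \ref{lan}(b).

\subsection{Proof of Theorem \ref{lan}(c)}

Fix $u$, put $\theta_s=\theta^*+sa_nu$ for $s\in[0,1]$, and let $\ep\in(0,1)$. Take $S_n=(S_n^{(1)},S_n^{(2)})$ from Lemmas \ref{app1} and \ref{app2}, and put $\ol S_n=S_n-E_{\theta^*}S_n$. Below, $n$ is large and the implied constants do not depend on $\ep$.

By (\ref{Sfb}),
\[
\big|E_\theta[S_n^{(2)}\otimes\Delta_n^{(1)}(\theta)]\big|=n^{-1/2}|\partial_1E_\theta S_n^{(2)}|\le C_fh^{1/2}\to0 .
\]
Together with the two lemmas, this gives
\begin{equation}\label{cov}
\Var_{\theta_s}S_n=\Gamma+O(\ep),\qquad E_{\theta_s}[S_n\otimes\Delta_n(\theta_s)]=\Gamma+O(\ep).
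\end{equation}

Under $P_{\theta^*}$, group the terms of $\ol S_n$ by unit time intervals. By Lemma \ref{loc} and Burkholder's inequality, $\ol S_n$ is $T^{-1/2}$ times a sum of the kind considered in Lemma \ref{mom}(c). So every weak limit point of $\ol S_n$ is centered Gaussian with covariance $\Gamma+O(\ep)$. Since $\|\Delta_n-\ol S_n\|_2\le2\ep$ and $\ep$ is arbitrary, $\Delta_n\to^dN(0,\Gamma)$.

Integrating the second relation in (\ref{cov}) gives $E_{\theta_s}\ol S_n=s\Gamma u+O(\ep)$. Put
\[
\Lambda_s=s\ol S_n[u]-\frac{s^2}2\Gamma[u^{\otimes2}].
\]
Then $E_{\theta_s}|\Delta_n(\theta_s)[u]-\partial_s\Lambda_s|\le C\ep$ for all $s\in[0,1]$. By (\ref{ode}),
\[
\partial_s(p_se^{-\Lambda_s})=p_se^{-\Lambda_s}\big(\Delta_n(\theta_s)[u]-\partial_s\Lambda_s\big).
\]
Integrate this over $s\in[0,1]$ and over the set $\{|\ol S_n|\le M\}$, where $M\ge1$. We obtain
\[
E_{\theta^*}\Big[1_{\{|\ol S_n|\le M\}}\big|\bbZ_n(u)e^{-\Lambda_1}-1\big|\Big]\le Ce^{CM}\ep,\qquad
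P_{\theta^*}[|\ol S_n|>M]\le CM^{-2}.
\]
Choose first $M$ large and then $\ep$ small. This proves the expansion for fixed $u$. By (\ref{hold}) with $\sfq>\sfp$, the fields $\bbZ_n^{1/\sfq}$ are tight in the uniform topology on compact sets. Hence the expansion is locally uniform.\qed

\section{Proof of Theorem \ref{mle}}

\subsection{Decay of the Hellinger affinity}

Let $\bbU_n=\{u;\ \theta^*+a_nu\in\ol\Theta\}$.

\begin{lemma}\label{aff}
For every $N$, all large $n$ and all $u\in\bbU_n$, we have $E_{\theta^*}\bbZ_n(u)^{1/2}\le C_N|u|^{-N}$.
\end{lemma}

\begin{proof}
Let $\theta=\theta^*+a_nu$ and $\delta_i=|\theta_i-\theta_i^*|$, so that $|u|^2=n\delta_1^2+T\delta_2^2$. For any event $D$ determined by the data, the affinity is at most $P_{\theta^*}(D)^{1/2}+P_\theta(D^c)^{1/2}$. Suppose that the means of a statistic under the two laws are at distance at least $d_0$, and that its centered $L^p$-norms are at most $s_0$. Markov's inequality then gives
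\begin{equation}\label{test}
E_{\theta^*}\bbZ_n(u)^{1/2}\le2(2s_0/d_0)^{p/2}.
\end{equation}

{\it Case 1: $\delta_1\ge h^{1/2}\delta_2$.} Here $|u|^2\le2n\delta_1^2$. Let $q=(V(\cdot,\theta_1)-V(\cdot,\theta_1^*))/\delta_1$. This function and its derivatives are bounded uniformly in $\theta$. Take $K=k+1$, and let $\ol U$ be the average over $l$ of $U_{l,1}(q,\theta_1^*)$. Put $\mu(\theta')=E_{\theta'}U_{l,1}(q,\theta_1')$. Then
\[
E_\theta\ol U-E_{\theta^*}\ol U=\delta_1E_\theta|q(\hY_l)|^2+\mu(\theta)-\mu(\theta^*).
\]
The bias $\mu$ is $O(h)$, which may exceed $\delta_1$. What we need is a bound on its variation:
\begin{equation}\label{bias}
|\partial_1\mu|\le Ch^{1/2},\qquad|\partial_2\mu|\le Ch .
\end{equation}

To prove (\ref{bias}), shift time so that $U=U_{l,1}(q,\theta_1')$ is a function of $Y_0,\dots,Y_{(2k+1)h}$. By Lemma \ref{loc}, $E[U|Z_0]=\cO(h)$. Hence the weight $\rho$ contributes $O(h)$ to both derivatives. Moreover $U=\wt U+\cO(h^{1/2})$, where
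\[
\wt U=q(\bY_0)\big[(\sigma(\bY_0)\zeta)^{\otimes2}-V(\bY_0)\big].
\]

For $\theta_1$, use Lemma \ref{block} with $2k+1$ steps. In the frozen model, $\sigma(\bY_0)\zeta$ is a statistic with covariance $V(\bY_0)$. Therefore $E[\wt U\cW^{\circ(1)}|Z_0]=q[\partial_1V](\bY_0)$. This cancels the explicit derivative $\partial_1U=-q[\partial_1V](\hY_l)$ up to $\cO(h^{1/2})$.

For $\theta_2$, the weight of Lemma \ref{adapted} is $g_0^\star w_{(2k+1)h}+\cO(h)$. Its leading term is $\cO(h^{1/2})$ and odd in $w$, while $\wt U$ is even. So its covariance with $U$ is $O(h)$. This proves (\ref{bias}).

It follows that $|\mu(\theta)-\mu(\theta^*)|\le Ch^{1/2}\delta_1$. By [A3](i), the two means of $\ol U$ differ by at least $\chi\delta_1/2$ for large $n$. By Lemmas \ref{loc} and \ref{mom}(b), the centered $\ol U$ is $\cO(n^{-1/2}+\delta_1T^{-1/2})$ under both laws. Thus (\ref{test}) bounds the affinity by $C_p(|u|^{-1}+T^{-1/2})^{p/2}$. Finally, $|u|\le Cn^{1/2}$ and $T\ge n^{\ep_0}$ give $T^{-1/2}\le C|u|^{-\ep_0}$.

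{\it Case 2: $\delta_1<h^{1/2}\delta_2$.} Here $|u|^2\le2T\delta_2^2$. Take $S_n^{(2)}$ and $\cN$ from Lemma \ref{app2}, with $\ep$ small compared with the least eigenvalue of $\Gamma_{22}$. On $\cN$,
\[
\partial_2E_\theta S_n^{(2)}=T^{1/2}(\Gamma_{22}+O(\ep)),\qquad|\partial_1E_\theta S_n^{(2)}|\le CT^{1/2}.
\]
If $\theta\in\cN$, the two means therefore differ by at least $T^{1/2}(c\delta_2-C\delta_1)\ge c'|u|$. We conclude by (\ref{Sfb}) and (\ref{test}).

If $\theta\notin\cN$, then $\delta_2$ is bounded away from zero and $\delta_1\le Ch^{1/2}$. By [A3](ii), weak continuity and compactness, there is a single vector $f$ of bounded Lipschitz cylinder functions such that $|E_\theta f-E_{\theta^*}f|\ge c$ for all such $\theta$ and large $n$. The means of $S_n(f)$ then differ by at least $c'T^{1/2}\ge c''|u|$, and (\ref{test}) applies again.
\end{proof}

\subsection{Proof of Theorem \ref{mle}}

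By [A3], $\Gamma$ is positive definite. We follow the method of \cite{IK}. For large $n$, $\bbZ_n$ is defined on every unit ball centered in $\bbU_n$. Let $\sfq>2\sfp$. By (\ref{hold}) and Kolmogorov's criterion, the $\frac12$-H\"older seminorm of $\bbZ_n^{1/\sfq}$ on each such ball is bounded in $L^\sfq$.

For $r\ge1$, take a $\delta$-net of the shell $\{u\in\bbU_n;\ r\le|u|\le r+1\}$. Lemma \ref{aff} and Jensen's inequality give, for every $N$,
\[
E\sup_{\rm shell}\bbZ_n^{1/\sfq}\le C_N(r/\delta)^\sfp r^{-N}+Cr^\sfp\delta^{1/2}.
\]
Take for $\delta$ a large negative power of $r$, then take $N$ large, and sum over the shells. This yields
\begin{equation}\label{pld}
P\Big[\sup_{u\in\bbU_n,\,|u|\ge r}\bbZ_n(u)\ge r^{-N}\Big]\le C_Nr^{-N}\qquad\text{for every }N.
\end{equation}
Since $\bbZ_n(0)=1$, the error $a_n^{-1}(\wh\theta^M-\theta^*)$ is bounded in every $L^p$. The locally uniform expansion of Theorem \ref{lan}(c) then gives (\ref{eff}) for $\wh\theta^M$.

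By the H\"older bound, $\bbZ_n\ge2^{-\sfq}$ on $\{|u|\le\delta\}$ outside an event of probability $C_\sfq\delta^{\sfq/2}$. As $\sfq$ is arbitrary, $(\int_{\bbU_n}\bbZ_n\,du)^{-1}$ is bounded in every $L^p$. Combining this with (\ref{pld}), applied shell by shell, we see that the expected posterior mass of $\{|u|\ge r\}$ is $O(r^{-N})$ for every $N$.

On $\{|u|\le r\}$, Theorem \ref{lan}(c) and the continuity of the prior apply. This proves (c), and also (\ref{eff}) for $\wh\theta^B$. By Jensen's inequality and the tail bound, $a_n^{-1}(\wh\theta^B-\theta^*)$ is bounded in every $L^p$. Assertion (b) follows by uniform integrability.\qed

\section{Proof of Theorem \ref{qmle}}\label{s:pq}

We work under $P_\theta$ for an arbitrary sequence $\theta=\theta_n\to\theta^*$, and center the estimators at $\theta$. This proves regularity together with asymptotic normality. The assumptions imply that $\tau$, $K^2h$, $K/n$ and $T\tau$ tend to zero. The constants in Lemma \ref{loc} do not depend on $K$.

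(a) By Lemmas \ref{loc} and \ref{mom}, $n^{-1}\bbH_n^{(1)}(\theta_1')$ and its first two derivatives converge in probability to
\[
-\frac12\int\big\{V(\by,\theta_1')^{-1}[V(\by,\theta_1^*)]+\log\det V(\by,\theta_1')\big\}\nu(dz)
\]
and its derivatives. The convergence is uniform, since the supremum over $\theta_1'$ of each derivative is $\cO(1)$. By [A3](i), the limit has its unique maximum at $\theta_1^*$, with Hessian $-\Gamma_{11}<0$. So $\wh\theta_1^Q$ is consistent.

By Lemma \ref{loc}, the block sum $\sum_i(U_{l,i}-U^\circ_{l,i})$ is $\cO(K\tau^{1/2})$. Its conditional mean given $\cF_{(l-1)\tau}$ is $\cO(K\tau)$. Treating even and odd $l$ separately, we obtain
\[
n^{-1/2}\partial_1\bbH_n^{(1)}(\theta_1)=M_n+\cO\big(Kh^{1/2}+n^{1/2}Kh\big),
\]
where $M_n$ is the martingale in (\ref{Mn}). Its conditional variance converges to $\Gamma_{11}$. The fourth moments of its block increments sum to $O(K/n)$. The martingale central limit theorem and Taylor's formula give (a).

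(b) Let $\psi=\sum_i\kappa_ie_i$. This is the projection of the constant $1$ on the span of the splines, so $\int\psi=\int\psi^2=\kappa$. The sum of the splines lies in $[0,1]$ and equals one on $[k,K-k]$. Hence $K-2k\le\kappa\le K$. Since $\Xi_l=\int\psi(t/h-lK)\,dY^k_t$, we have
\[
\Xi_l=h^{1/2}\sigma(\bY_{l\tau},\theta_1)\sum_i\kappa_i\zeta_{l,i}+h\kappa A(\hY_l,\theta)+r_l+\cO(\tau^{3/2}),
\]
where $r_l=\cO(\tau)$ and $E[r_l|\cF_{l\tau}]=0$.

As in (a), $T^{-1}\bbH_n^{(2)}(\theta')$ converges uniformly, with two derivatives, to
\[
\int V(z,\theta_1')^{-1}\Big[A(z,\theta'),\ A(z,\theta^*)-\frac12A(z,\theta')\Big]\nu(dz).
\]
For $\theta_1'=\theta_1^*$, a maximizer $\theta_2'$ satisfies $A(\cdot,\theta')=A(\cdot,\theta^*)$ $\nu$-a.e. The two stationary laws then coincide, and [A3](ii) forces $\theta_2'=\theta_2^*$. The Hessian at this point is $-\Gamma_{22}$.

Since $T^{-1}\partial_1\partial_2\bbH_n^{(2)}$ is uniformly bounded in probability, inserting $\wh\theta_1^Q$ changes $T^{-1/2}\partial_2\bbH_n^{(2)}$ by $O_p(h^{1/2})$. Finally,
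\[
T^{-1/2}\partial_2\bbH_n^{(2)}(\theta)=n^{-1/2}\sum_{l,i}\kappa_i\big(\sigma^{-1}\partial_2A\big)(\bY_{l\tau},\theta)^\star\zeta_{l,i}+\cO\big(\tau^{1/2}+(T\tau)^{1/2}\big).
\]
The conditional variance of this martingale tends to $\Gamma_{22}$, and the fourth moments of its block increments sum to $O(K/n)$. Its increments are odd in the $\zeta_{l,i}$ and those of $M_n$ are even, so the two martingales are orthogonal. The joint central limit theorem and Taylor's formula give $a_n^{-1}(\wh\theta^Q-\theta)\to^dN(0,\Gamma^{-1})$. This implies (\ref{eff}).\qed

\section{Basic estimates}\label{s:basic}

We use two standard facts on exponentially strongly mixing sequences; see Doukhan \cite[Sections 1.2 and 1.4]{D}. The first is the covariance inequality. If $1/p+1/p'<1$, variables separated by a time $t$ satisfy
\[
|\Cov(R,R')|\le Ce^{-t/C}\|R\|_p\|R'\|_{p'} .
\]
The second is the Rosenthal type inequality stated in (a) below.

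\begin{lemma}\label{mom}
The following hold under $P_\theta$ for $p\ge2$, with constants independent of $\theta$.
\begin{description}
\item[(a)] If each $R_i$ is a centered function of $Z_{[i-c,i+c]}$, then
\[
\Big\|\sum_{i=1}^NR_i\Big\|_p\le C_{p,c}N^{1/2}\max_i\|R_i\|_{2p}.
\]
\item[(b)] Let $\tau\le1\le N\tau$. Let $R_l$ be the shift by $l\tau$ of a function $R_0$ of $Z_{[-\tau,\tau]}$. Then
\[
\Big\|\sum_{l=1}^N(R_l-ER_l)\Big\|_p\le C_pN^{1/2}\Big(\|R_0\|_p+\tau^{-1/2}\big\|E[R_0|\cF_{-\tau}]\big\|_{2p}\Big).
\]
\item[(c)] Consider a triangular array as in {\rm(a)}, with fixed $c$ and bounded eighth moments. Along any subsequence on which its covariance converges, $N^{-1/2}\sum_iR_i$ converges to the centered Gaussian law with the limiting covariance.
\end{description}
\end{lemma}

\begin{proof}
For (b), write $E[R_l|\cF_{(l-1)\tau}]=r(Z_{(l-1)\tau})$. The variables $R_l-r(Z_{(l-1)\tau})$ are martingale differences along even $l$ and along odd $l$. Burkholder's inequality gives the first term. Group the centered variables $r(Z_{(l-1)\tau})$ by unit time intervals. There are $O(N\tau)$ groups of $O(1/\tau)$ terms each, and (a) gives the second term.

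For (c), use blocks of length about $N^{1/2}$ separated by gaps of length about $N^{1/4}$. By the covariance inequality, the gaps and the covariances between blocks are negligible, and the characteristic function factorizes over the blocks up to $o(1)$. Lyapunov's condition follows from (a) with $p=4$.
\end{proof}

\begin{lemma}\label{loc}
Let $K>k$ and $\tau=Kh\le1$. Let $q$ be bounded together with its first two derivatives. At the parameter $\theta$, with the process started at time $l\tau-kh$,
\begin{gather*}
\hY_l=\bY_{l\tau}+\cO(h^{1/2}),\qquad\cD_{l,i}=\sigma(\bY_{l\tau},\theta_1)\zeta_{l,i}+\cO(\tau^{1/2}),\\
U_{l,i}(q,\theta_1)=U^\circ_{l,i}(q,\theta_1)+\cO(\tau^{1/2}),\qquad E[U_{l,i}(q,\theta_1)|\cF_{l\tau-kh}]=\cO(\tau).
\end{gather*}
The constants do not depend on $K$ or $i$, and depend on $q$ only through its bounds.
\end{lemma}

\begin{proof}
Shift time so that $l\tau=0$, and drop the indices. The $j$-th component of $\hY$ is an average of $Y^j$ over $[-jh,0]$. Hence $\hY-\bY_0=\cO(h^{1/2})$ and $E[\hY-\bY_0|\cF_{-kh}]=\cO(h)$.

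Split $\cD=\cD'+\cD''$ into its stochastic integral and its drift. We have
\[
h^{-1}\int_0^\tau e(t/h)^2dt=1,\qquad h^{-1/2}\int_0^\tau|e(t/h)|\,dt\le\tau^{1/2}.
\]
The Burkholder and Minkowski inequalities give $\cD'=\sigma(\bY_0)\zeta+\cO(\tau^{1/2})$. The drift $\cD''$ is $\cO(\tau^{1/2})$, and it equals an $\cF_0$-measurable variable plus $\cO(\tau)$. This proves the first three assertions.

By It\^o's formula, $E[V(\bY_t)|\cF_0]=V(\bY_0)+\cO(\tau)$ for $0\le t\le\tau$. It\^o's isometry and the decomposition above then give $E[\cD^{\otimes2}|\cF_0]=V(\bY_0)+\cO(\tau)$. Therefore
\[
E[U|\cF_0]=q(\hY)\big[V(\bY_0)-V(\hY)\big]+\cO(\tau)
=\big(q[\partial_\by V]\big)(\bY_{-kh})\,[\bY_0-\hY]+\cO(\tau).
\]
Conditioning on $\cF_{-kh}$ gives the last assertion.
\end{proof}

\end{document}
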